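\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\baselineskip=17pt

\title{Lower bounds for exponential sums over primes at every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

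\begin{abstract}
The exponential sum $\sum_{p\le x}e(p\alpha)$ has mean square $\pi(x)$ as $\alpha$ varies, and one expects that no single frequency does essentially better than square-root cancellation. However, averages over $\alpha$ say nothing about a given irrational frequency, and no $L$-function is available to force the sum to oscillate.

We prove lower bounds of power size that hold for every $\alpha$. For all large $X$, uniformly in $\alpha$, the sum reaches $X^{1/6}(\log X)^{-9}$ in absolute value somewhere in $[X,3X]$. This follows from a lower bound of optimal order for its variance in intervals of length up to $X^{1/3-\ep}$. For every irrational $\alpha$ we show that the sum is $\Omega(x^{7/40-\ep})$ unconditionally, and $\Omega(x^{1/4-\ep})$ under the generalized Riemann hypothesis (GRH).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of additive prime number theory rests on the size of the exponential sum $\sum_{p\le x}e(p\alpha)$, where $e(t)=e^{2\pi it}$. Vinogradov proved that this sum is $o(\pi(x))$ for every irrational $\alpha$, and his estimate (see~\cite[Chapter~25]{Dav}) gives the bound $O(x^{4/5+\ep})$ when $\alpha$ is badly approximable. Parseval's identity suggests that the true size for such $\alpha$ is about $\sqrt x$. In the same direction, Vaughan~\cite{Vau} showed that the $L^1$ mean of $\sum_{n\le x}\Lambda(n)e(n\alpha)$ over $\alpha$ is $\gg\sqrt x$.

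Lower bounds for an individual $\alpha$ are harder to come by. When $\alpha$ is rational, the sum is essentially a linear combination of character sums over primes, and its oscillations are governed by the zeros of finitely many Dirichlet $L$-functions. No such description exists when $\alpha$ is irrational. Alexeev, Putterman, Sawhney, Sellke, and Valiant~\cite{APSSV}, answering a question of Erd\H{o}s, deduced from work of Banks, Freiberg, and Turnage-Butterbaugh~\cite{BFT} that for every $\alpha$ there are arbitrarily long strings of consecutive primes along which $p\alpha$ is nearly constant modulo~$1$. Consequently the sum is always unbounded, but these strings are far too short to produce a power of~$x$.

This leaves open the possibility that there is a frequency at which the primes cancel almost perfectly, so that $\sum_{p\le x}e(p\alpha)\ll_\ep x^\ep$. We are not aware of an earlier result that excludes this possibility for every $\alpha$. In this paper we exclude it, by proving the following:
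\begin{itemize}
\item at every frequency, the variance of the sum in intervals of length up to $X^{1/3-\ep}$ is at least a constant multiple of its average over all frequencies;
\item at every frequency, the sum is as large as $X^{1/6}(\log X)^{-9}$ somewhere in every interval $[X,3X]$ with $X$ large;
\item at every irrational frequency, the sum is $\Omega(x^{7/40-\ep})$, and it is $\Omega(x^{1/4-\ep})$ if GRH holds.
\end{itemize}
The first of these statements is best possible apart from the constant and the range of lengths. The other two fall short of the expected exponent $\frac12$, which remains open.

\subsection{Preliminaries}

We treat the three usual weightings of the primes together.

\begin{definition}\label{sums def}
For $\alpha\in\R$, set
\[
S_\psi(x,\alpha)=\sum_{n\le x}\Lambda(n)e(n\alpha),\quad
S_\theta(x,\alpha)=\sum_{p\le x}(\log p)e(p\alpha),\quad
S_\pi(x,\alpha)=\sum_{p\le x}e(p\alpha).
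\]
\end{definition}

\begin{definition}\label{variance def}
For $f\in\{\psi,\theta\}$ and a positive integer $H\le X$, the \emph{variance} of $S_f$ in intervals of length~$H$ is
\[
V_f(X,H,\alpha)=\min_{c\in\C}\frac1X\sum_{\substack{X<x\le2X\\ x\in\Z}}\bigl|S_f(x+H,\alpha)-S_f(x,\alpha)-c\bigr|^2 .
\]
\end{definition}

The constant $c$ removes the linear main term that is present at certain rational frequencies. Thus $V_f$ always measures the fluctuations of an error term.

\begin{notation}
Throughout, $X$ is large and $\cL=\log X$. We write $\|\beta\|$ for the distance from $\beta$ to the nearest integer, and $\sum^*$ for a sum over primitive characters or over reduced residues. The statement $F(x)=\Omega(G(x))$ means that $\limsup_{x\to\infty}|F(x)|/G(x)>0$. No implied constant in $O$, $\ll$ or $\gg$ depends on $\alpha$.
\end{notation}

\subsection{Main results}

Our first theorem is uniform in the frequency and holds at every scale. It is proved, together with its corollary, at the end of Section~\ref{uniform section}.

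\begin{theorem}\label{variance theorem}
There are absolute constants $c_0,X_0>0$ with the following property. For all $X\ge X_0$, all $\alpha\in\R$, and all integers $1\le H\le X^{1/3}(\log X)^{-15}$, we have
\[
V_f(X,H,\alpha)\ge c_0H\log\frac{X^{1/3}}H\qquad\text{for } f\in\{\psi,\theta\}.
\]
\end{theorem}

\begin{remark}
Parseval's identity gives $\int_0^1V_f(X,H,\alpha)\,d\alpha\ll H\log X$. Therefore, for $H\le X^{1/3-\ep}$ and $X$ large,
\[
\min_{\alpha\in\R}V_f(X,H,\alpha)\asymp_\ep H\log X .
\]
Our $X_0$ is ineffective, since the proof uses the Siegel--Walfisz theorem.
\end{remark}

\begin{corollary}\label{uniform cor}
For all sufficiently large $X$ and all $f\in\{\psi,\theta,\pi\}$,
\[
\min_{\alpha\in\R}\ \max_{X\le x\le3X}|S_f(x,\alpha)|\ge\frac{X^{1/6}}{(\log X)^9}.
\]
\end{corollary}

If the scale is allowed to depend on the continued fraction of $\alpha$, then we can work with intervals longer than $X^{1/3}$. The resulting theorem is proved at the end of Section~\ref{irrational section}.

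\begin{theorem}\label{omega theorem}
Let $\alpha$ be any irrational number, and let $f\in\{\psi,\theta,\pi\}$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Unconditionally, $S_f(x,\alpha)=\Omega(x^{7/40-\ep})$ for every $\ep>0$.
\item Assuming GRH for Dirichlet $L$-functions, $S_f(x,\alpha)=\Omega\bigl(x^{1/4}(\log x)^{-5/2}\bigr)$.
\end{enumerate}
\end{theorem}

All of these results come from showing that the error term is correlated with a model for it, namely a trigonometric polynomial whose frequencies come from the rational numbers near~$\alpha$. Bounding a variance from below by correlating with such a model is a known method. The closest earlier work concerns the frequency $\alpha=0$. There, assuming GRH, Goldston~\cite{Gol} obtained a lower bound of the correct order for $H\le X^{1/4-\ep}$, and Goldston and Y\i ld\i r\i m~\cite{GY} did so for $H\le X^{1/3-\ep}$. Related ideas appear in the work of Roth~\cite{Roth} and of Harper and Soundararajan~\cite{HS} on arithmetic progressions. The points that we add are the uniformity in $\alpha$, the replacement of GRH by an average over the denominators, and the use of a sparse set of denominators adapted to~$\alpha$.

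Section~\ref{correlation section} contains the correlation argument, which reduces our problem to evaluating sums over primes at rational frequencies. The necessary estimates for those sums are collected in Section~\ref{rational section}. In Section~\ref{uniform section} we apply them to all fractions with squarefree denominators in a suitable range, and in Section~\ref{irrational section} to the fractions lying very near a convergent of~$\alpha$.

\section{Correlation with a model error term}\label{correlation section}

Fix $f\in\{\psi,\theta\}$, and define $a_n$ by $S_f(x,\alpha)=\sum_{n\le x}a_ne(n\alpha)$. Also fix a smooth function $w\colon\R\to[0,1]$, not identically zero, whose support is a compact subset of $(1,2)$. Put
\[
W=\sum_{n\in\Z}w(n/X)\asymp X .
\]
By Poisson summation,
\begin{equation}\label{decay}
\sum_{x\in\Z}w(x/X)e(x\beta)\ll X^{-10}\qquad\text{whenever }\|\beta\|\ge X^{-2/3}.
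\end{equation}

\begin{definition}\label{model def}
For a reduced fraction $r/q$ and a real number $\beta$, set
\[
E(r/q)=\sum_na_nw(n/X)e(nr/q)-\frac{\mu(q)}{\phi(q)}W
\quad\text{and}\quad
K(\beta)=\sum_{h=1}^He(h\beta).
\]
A set $\cF$ of reduced fractions, distinct modulo~$1$, is \emph{admissible} if every $r/q\in\cF$ has a squarefree denominator $q\le\frac12X^{1/3}$ and satisfies $\|\alpha-r/q\|\ge X^{-2/3}$. For such a set, define
\[
\cM=\sum_{r/q\in\cF}\frac{|K(\alpha-r/q)|^2}{\phi(q)^2}
\quad\text{and}\quad
\cE=\sum_{r/q\in\cF}\frac{|K(\alpha-r/q)|^2}{\phi(q)}|E(r/q)|.
\]
\end{definition}

\begin{remark}\label{delete remark}
Fractions with denominators at most $\frac12X^{1/3}$ that are distinct modulo~$1$ are at least $4X^{-2/3}$ apart modulo~$1$. Hence the condition $\|\alpha-r/q\|\ge X^{-2/3}$ can always be arranged by deleting at most one fraction.
\end{remark}

\begin{proposition}\label{correlation prop}
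Let $1\le H\le X$, and let $\cF$ be an admissible set with $\cM\ge1$. Then
\[
\sqrt{\cM}\ll\sqrt{V_f(X,H,\alpha)}+\frac{\cE}{X\sqrt{\cM}}+\frac{H^2\sqrt{\#\cF}}X .
\]
\end{proposition}

\begin{proof}
Write $\Delta(x)=S_f(x+H,\alpha)-S_f(x,\alpha)$, and let $c$ attain the minimum in Definition~\ref{variance def}. Then $c$ is an average of values of $\Delta$, so that $|c|\le X^2$. Our model for $\Delta(x)$ is
\[
Z(x)=\sum_{r/q\in\cF}\frac{\mu(q)}{\phi(q)}K(\alpha-r/q)\,e\bigl(x(\alpha-r/q)\bigr).
\]
The frequencies $\alpha-r/q$ are at distance at least $X^{-2/3}$ modulo~$1$ from one another and from~$0$. Since $\#\cF\le X^{2/3}$ and $|K|\le X$, the estimate~\eqref{decay} gives
\begin{equation}\label{Z moments}
\sum_xw(x/X)|Z(x)|^2=W\cM+O(1)
\quad\text{and}\quad
c\sum_xw(x/X)\overline{Z(x)}\ll1 .
\end{equation}

Next let $\beta=\alpha-r/q$. Substituting $x=n-h$, we find that
\begin{align*}
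\sum_xw(x/X)\Delta(x)e(-x\beta)
&=\sum_{n\le3X}a_ne(nr/q)\sum_{h=1}^Hw\Bigl(\frac{n-h}X\Bigr)e(h\beta)\\
&=K(\beta)\biggl(\frac{\mu(q)}{\phi(q)}W+E(r/q)\biggr)+O(H^2),
\end{align*}
because $w((n-h)/X)=w(n/X)+O(H/X)$ and $\sum_{n\le3X}a_n\ll X$. We multiply by $\mu(q)\overline{K(\beta)}/\phi(q)$ and sum over $\cF$. By the Cauchy--Schwarz inequality, the sum of $|K(\beta)|/\phi(q)$ over $\cF$ is at most $\sqrt{\cM\cdot\#\cF}$. Together with the second estimate in~\eqref{Z moments}, this yields
\[
\sum_xw(x/X)\bigl(\Delta(x)-c\bigr)\overline{Z(x)}
=W\cM+O\bigl(\cE+H^2\sqrt{\cM\cdot\#\cF}\bigr).
\]
On the other hand, the Cauchy--Schwarz inequality and the first estimate in~\eqref{Z moments} show that the left-hand side is $\ll X\sqrt{\cM\,V_f(X,H,\alpha)}$. The proposition follows on dividing by $X\sqrt{\cM}$.
\end{proof}

We also record how a large variance produces large values.

\begin{lemma}\label{max lemma}
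For $1\le H\le X$ and $f\in\{\psi,\theta\}$,
\[
\max_{X\le x\le3X}|S_f(x,\alpha)|\gg\sqrt{V_f(X,H,\alpha)}
\quad\text{and}\quad
\max_{X\le x\le3X}|S_\pi(x,\alpha)|\gg\frac{\sqrt{V_\theta(X,H,\alpha)}}{\cL}.
\]
\end{lemma}

\begin{proof}
Taking $c=0$ in Definition~\ref{variance def}, we see that some $x\in(X,2X]$ satisfies $|S_f(x+H,\alpha)-S_f(x,\alpha)|\gg\sqrt{V_f(X,H,\alpha)}$. This gives the first bound. For the second, partial summation shows that
\[
|S_\theta(x+H,\alpha)-S_\theta(x,\alpha)|\ll\cL\max_{X\le t\le3X}|S_\pi(t,\alpha)|.\qedhere
\]
\end{proof}

\section{Sums over primes at rational frequencies}\label{rational section}

To apply Proposition~\ref{correlation prop}, we need $E(r/q)$ to be small compared with $X/\phi(q)$ on average, with $q$ as large as a power of~$X$. We first pass to multiplicative characters.

\begin{definition}
Set $R(1)=\bigl|\sum_n(\Lambda(n)-1)w(n/X)\bigr|$, and for $d>1$ set
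\[
R(d)=\sideset{}{^*}\sum_{\chi\bmod d}\Bigl|\sum_n\Lambda(n)\chi(n)w(n/X)\Bigr|.
\]
\end{definition}

\begin{lemma}\label{character lemma}
For every reduced fraction $r/q$ with $q\le X^{1/3}$,
\[
\phi(q)|E(r/q)|\ll\sum_{d\mid q}\sqrt d\,R(d)+q\sqrt X .
\]
\end{lemma}

\begin{proof}
Replacing $a_n$ by $\Lambda(n)$ and discarding the terms with $(n,q)>1$ changes $E(r/q)$ by $O(\sqrt X)$. For $(n,q)=1$ we have
\[
\phi(q)e(nr/q)=\sum_{\chi\bmod q}\tau(\overline\chi)\chi(nr).
\]
The Gauss sum $\tau(\overline\chi)$ equals $\mu(q)$ when $\chi$ is principal, and it has absolute value at most $\sqrt d$ when $\chi$ has conductor~$d$. Replacing each $\chi(n)$ by the value of the primitive character that induces it changes the corresponding sum over $n$ by $O(\cL^2)$. The total cost of these replacements is $O(q^{3/2}\cL^2)=O(q\sqrt X)$. The lemma follows on grouping the characters by their conductors.
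\end{proof}

Our first mean value estimate is a variant of the Bombieri--Vinogradov theorem. We use Vaughan's inequality~\cite[Chapter~28]{Dav}, which states that for $x\ge2$ and $D\ge1$,
\begin{equation}\label{vaughan}
\sum_{d\le D}\frac d{\phi(d)}\ \sideset{}{^*}\sum_{\chi\bmod d}\max_{y\le x}\Bigl|\sum_{n\le y}\Lambda(n)\chi(n)\Bigr|
\ll\bigl(x+x^{5/6}D+x^{1/2}D^2\bigr)(\log Dx)^4 .
\end{equation}

\begin{lemma}\label{BV lemma}
We have
\[
\sum_{d\le X^{1/3}\cL^{-12}}\frac{\sqrt d}{\phi(d)}R(d)\ll\frac X{\cL^2}.
\]
\end{lemma}

\begin{proof}
By the Siegel--Walfisz theorem and partial summation, the terms with $d\le\cL^{12}$ contribute $O(X\exp(-c\sqrt{\cL}))$ for some $c>0$. By partial summation and~\eqref{vaughan}, the terms with $D<d\le2D$, where $1\le D\le X$, contribute
\[
\ll\bigl(XD^{-1/2}+X^{5/6}D^{1/2}+X^{1/2}D^{3/2}\bigr)\cL^4 .
\]
We sum this bound over $D=2^j\cL^{12}\le X^{1/3}\cL^{-12}$ with $j\ge0$. Each of the three geometric series is $O(X\cL^{-6})$, which proves the lemma.
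\end{proof}

For sparse sets of denominators we need a second estimate, in which the exponent $\frac56$ in~\eqref{vaughan} is effectively replaced by~$\frac45$.

\begin{lemma}\label{HB lemma}
Fix $0<\ep<\frac1{10}$, and put $D=X^{3/10-\ep}$. Then
\[
\sum_{1<d\le D}R(d)\ll_\ep X^{11/10}.
\]
\end{lemma}

\begin{proof}
Let $z=(2X)^{1/4}$. Heath-Brown's identity~\cite{HB82} states that for $n\le2X$,
\[
\Lambda(n)=\sum_{j=1}^4(-1)^{j-1}\binom4j
\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\ m_1,\dots,m_j\le z}}\mu(m_1)\cdots\mu(m_j)\log n_1 .
\]
We apply a smooth dyadic partition of unity to each variable. This divides the sum $\sum_n\Lambda(n)\chi(n)w(n/X)$ into $O(\cL^8)$ pieces, in a way that does not depend on~$\chi$. In each piece every variable lies within a factor~$2$ of a fixed power of~$2$, which we call its size, and the product of the sizes is $\asymp X$. The variables $m_i$ have size at most $2z\le X^{3/10}$.

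Suppose first that some $n_i$ has size $N>X^{3/10}$. When the other variables are fixed, the sum over $n_i$ has the form $\sum_n\chi(n)g(n/N)$. Here $g$ is smooth, is supported in $[\frac12,2]$, and satisfies $g^{(k)}\ll_k\cL$. Since $\chi$ is primitive modulo $d>1$ and $N/d\ge X^\ep$, Poisson summation gives
\[
\Bigl|\sum_n\chi(n)g(n/N)\Bigr|\le\frac N{\sqrt d}\sum_{k\ne0}\bigl|\hat g(kN/d)\bigr|\ll_\ep X^{-10}.
\]
These pieces are therefore negligible.

In the remaining pieces all sizes are at most $X^{3/10}$, and we claim that some subproduct of the sizes lies in $[X^{2/5},X^{3/5}]$. If two sizes exceed $X^{1/5}$, then their product will do. Otherwise, we begin with the largest size, which is less than $X^{2/5}$, and multiply by the others one at a time until the product first reaches $X^{2/5}$. The last factor is at most $X^{1/5}$, so the claim holds in this case too.

Each remaining piece can thus be written as
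\[
\sum_{m\asymp M}\sum_{n\asymp N}u_mv_n\chi(mn)w(mn/X),
\]
where $MN\asymp X$ and $M,N\ll X^{3/5}$, and where $u_m,v_n\ll_\ep X^{\ep/4}$ are independent of~$\chi$. We separate $m$ and $n$ by applying Mellin inversion to~$w$ on the imaginary axis. We then use the Cauchy--Schwarz inequality and the large sieve inequality~\cite[Chapter~27]{Dav}
\[
\sum_{d\le D}\ \sideset{}{^*}\sum_{\chi\bmod d}\Bigl|\sum_{n\le N}c_n\chi(n)\Bigr|^2\ll(N+D^2)\sum_{n\le N}|c_n|^2 .
\]
It follows that the piece contributes
\begin{align*}
&\ll_\ep X^{\ep/2}\sqrt{MN}\,\bigl(D+\sqrt M\bigr)\bigl(D+\sqrt N\bigr)\\
&\ll X^{\ep/2}\bigl(X+X^{4/5}D+X^{1/2}D^2\bigr)\ll X^{11/10-\ep/2}
\end{align*}
to $\sum_{1<d\le D}R(d)$. Summing over the $O(\cL^8)$ pieces proves the lemma.
\end{proof}

\section{Bounds that are uniform in the frequency}\label{uniform section}

The uniformity in Theorem~\ref{variance theorem} comes from the next lemma. It shows that when $q$ is somewhat larger than $H$, the fractions with denominator $q$ carry essentially the same total weight for every~$\alpha$. We write $\sigma_0(q)$ for the number of divisors of~$q$.

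\begin{lemma}\label{mass lemma}
For every $\alpha\in\R$ and every integer $q\ge H$,
\[
\sum_{r\bmod q}|K(\alpha-r/q)|^2=qH
\quad\text{and}\quad
\sideset{}{^*}\sum_{r\bmod q}|K(\alpha-r/q)|^2=H\phi(q)+O\bigl(H^2\sigma_0(q)\bigr).
\]
\end{lemma}

\begin{proof}
We have $|K(\beta)|^2=\sum_{|h|<H}(H-|h|)e(h\beta)$. Only the term $h=0$ survives summation over all residues $r$, which gives the first formula. Summation over the reduced residues gives
\[
H\phi(q)+\sum_{0<|h|<H}(H-|h|)e(h\alpha)c_q(h),
\]
where $c_q(h)$ is Ramanujan's sum. The second formula now follows from the inequalities $|c_q(h)|\le(q,h)$ and $\sum_{1\le h<H}(q,h)\le\sum_{d\mid q}d\cdot H/d=H\sigma_0(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{variance theorem}]
Put $Q_0=H\cL^2$ and $Q=X^{1/3}\cL^{-12}$. Since $X^{1/3}/H\ge\cL^{15}$,
\begin{equation}\label{range}
\log\frac Q{Q_0}=\log\frac{X^{1/3}}H-14\log\cL\ge\frac1{15}\log\frac{X^{1/3}}H\ge\log\cL .
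\end{equation}
Consider all reduced fractions $r/q\in(0,1]$ with $q$ squarefree and $Q_0<q\le Q$. By Remark~\ref{delete remark}, deleting at most one of them leaves an admissible set~$\cF$. We have $q/\phi(q)\ll\log\cL$ for $q\le X$, so the deleted fraction would contribute at most $H^2/\phi(q)^2\le1$ to~$\cM$. Lemma~\ref{mass lemma} therefore gives
\[
\cM=H\sum_{Q_0<q\le Q}\frac{\mu^2(q)}{\phi(q)}
+O\biggl(1+H^2(\log\cL)^2\sum_{q>Q_0}\frac{\sigma_0(q)}{q^2}\biggr).
\]
The last sum is $O(\cL/Q_0)$, and $\sum_{q\le y}\mu^2(q)/\phi(q)=\log y+O(1)$. In view of~\eqref{range}, we conclude that
\begin{equation}\label{M lower}
\cM=H\Bigl(\log\frac Q{Q_0}+O(1)\Bigr)\gg H\log\frac{X^{1/3}}H .
\end{equation}
In particular, $\cM\ge H$ when $X$ is large.

We turn to $\cE$. The sum of $1/\phi(q)$ over the multiples $q\le Q$ of $d$ is $O(\cL/\phi(d))$. Applying Lemmas~\ref{mass lemma}, \ref{character lemma}, and~\ref{BV lemma} in turn, we obtain
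\begin{align*}
\cE&\le H\sum_{Q_0<q\le Q}\frac q{\phi(q)}\max_{(r,q)=1}|E(r/q)|\\
&\ll H\log\cL\sum_{q\le Q}\frac1{\phi(q)}\biggl(\sum_{d\mid q}\sqrt d\,R(d)+q\sqrt X\biggr)\\
&\ll H\log\cL\biggl(\cL\sum_{d\le Q}\frac{\sqrt d}{\phi(d)}R(d)+Q\sqrt X\biggr)
\ll\frac{HX\log\cL}{\cL}.
\end{align*}
Finally, $\#\cF\le Q^2$, so that $H^2\sqrt{\#\cF}/X\le X^{-1/6}\sqrt H$.

Thus the last two terms in Proposition~\ref{correlation prop} are $o(\sqrt{\cM})$ as $X\to\infty$, uniformly in $\alpha$ and~$H$. Hence $V_f(X,H,\alpha)\gg\cM$, and the theorem follows from~\eqref{M lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform cor}]
Take $H=\lfloor X^{1/3}\cL^{-15}\rfloor$ in Theorem~\ref{variance theorem}. By Lemma~\ref{max lemma}, each of the three maxima is $\gg X^{1/6}\cL^{-17/2}$, uniformly in~$\alpha$.
\end{proof}

\section{Larger values at irrational frequencies}\label{irrational section}

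In the previous section the denominators were larger than $H$, which confined us to $H<X^{1/3}$. We now use denominators smaller than~$H$. Only a sparse set of them admit a fraction within $O(1/H)$ of~$\alpha$, and we must show that many members of this set are squarefree.

\subsection{Fractions with squarefree denominators}

The next lemma is a counting version of the theorem of Harman~\cite{Har} and of Balog and Perelli~\cite{BP} that $\|q\alpha\|<q^{-1/2+\ep}$ for infinitely many squarefree~$q$. Counting primitive lattice points for this purpose goes back to Heath-Brown~\cite{HB84}, who improved that exponent. We give a complete proof.

\begin{lemma}\label{lattice lemma}
Let $a/b$ be a reduced fraction with $b$ sufficiently large. Let $Q\ge b^{4/3}$, and put $Y=Q/b$. Let $\cG$ be the set of reduced fractions $r/q$ with
\[
Q<q\le2Q\quad\text{and}\quad0<rb-aq\le Y .
\]
\begin{enumerate}[label={\rm(\alph*)}]
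\item For every $d\ge1$, the number of $r/q\in\cG$ with $d\mid q$ is $O(1+Y^2/d)$.
\item The number of $r/q\in\cG$ with $q$ squarefree is $\gg Y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose integers $a'$ and $b'$ with $a'b-ab'=1$ and $0\le b'<b$. Every pair $(r,q)\in\Z^2$ can be written uniquely as $u(a,b)+v(a',b')$ with $u,v\in\Z$. We then have $v=rb-aq$ and $\gcd(u,v)=\gcd(r,q)$. Hence $\cG$ corresponds to the set of primitive points of $\Z^2$ in the parallelogram
\[
\mathcal P=\bigl\{(u,v)\in\R^2\colon 0<v\le Y,\ Y<u+vb'/b\le2Y\bigr\}.
\]
This parallelogram has area $Y^2$ and is contained in $(0,2Y]\times(0,Y]$. Since $\gcd(b,b')=1$, the condition $d\mid ub+vb'$ defines a sublattice of index~$d$.

(a) Two distinct primitive points of $\mathcal P$ are not proportional. If both lie in the sublattice, then their determinant is a nonzero multiple of~$d$. Both have length at most $3Y$, so the angle between them is at least $d/9Y^2$. There are therefore $O(1+Y^2/d)$ such points.

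(b) Let $z$ be a large constant. For each prime $p$, each of the two conditions $p\mid\gcd(u,v)$ and $p^2\mid q$ defines a sublattice of index $p^2$. By the Chinese remainder theorem, the number of integer points of $\mathcal P$ that avoid all of these sublattices for $p\le z$ is at least
\[
Y^2\prod_{p}\Bigl(1-\frac2{p^2}\Bigr)+O_z(Y).
\]
The number of points with $p\mid\gcd(u,v)$ for some $p>z$ is at most $\sum_{p>z}2Y^2/p^2\ll Y^2/z$. By part~(a), the number of primitive points with $p^2\mid q$ for some $p>z$ is
\[
\ll\sum_{z<p\le\sqrt{2Q}}\Bigl(1+\frac{Y^2}{p^2}\Bigr)\ll\frac{\sqrt Q}{\log Q}+\frac{Y^2}z .
\]
The hypothesis $Q\ge b^{4/3}$ says precisely that $\sqrt Q\le Y^2$. Since the infinite product is positive, the assertion follows on choosing first $z$ and then $b$ sufficiently large.
\end{proof}

\subsection{Choice of the scale}

We now choose $X$ in terms of the denominator of a convergent of~$\alpha$, just large enough for the estimates of Section~\ref{rational section} (or for GRH) to apply.

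\begin{proof}[Proof of Theorem~\ref{omega theorem}]
Let $a/b$ be a convergent of $\alpha$ with $b$ large, so that $|\alpha-a/b|<1/b^2$. In part~(a) we may assume that $0<\ep<\frac1{10}$, and implied constants may depend on~$\ep$. We define large numbers $X$ and $Q$ by
\begin{align*}
b&=X^{7/40-\ep}\quad\text{and}\quad2Q=X^{3/10-\ep}&&\text{in part (a),}\\
b&=Q^{3/4}\quad\text{and}\quad2Q=X^{1/3}\cL^{-2}&&\text{in part (b).}
\end{align*}
In both cases
\[
Q\ge b^{4/3},\qquad2Q\le\tfrac12X^{1/3},\qquad b^2Q\le X^{5/6}.
\]
Put $Y=Q/b$ and $H=\lfloor b^2/8\rfloor$, and let $\cG$ be as in Lemma~\ref{lattice lemma}. Every $r/q\in\cG$ satisfies $0<r/q-a/b<1/b^2$. Hence these fractions are distinct modulo~$1$, and they satisfy $H|\alpha-r/q|\le\frac14$. Since $|K(\beta)|=|\sin\pi H\beta|/|\sin\pi\beta|$, it follows that
\[
\frac{2H}\pi\le|K(\alpha-r/q)|\le H\qquad\text{for }r/q\in\cG .
\]

Let $\cF$ be the set of fractions in $\cG$ with squarefree denominators, with at most one deleted to make it admissible. By Lemma~\ref{lattice lemma} we have $\#\cF\asymp Y^2$, and so
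\begin{equation}\label{sparse main}
\cM\gg\frac{H^2Y^2}{Q^2}\asymp b^2
\quad\text{and}\quad
\frac{H^2\sqrt{\#\cF}}X\ll\frac{b^3Q}X\le bX^{-1/6}.
\end{equation}
We claim that in both cases, and for both of the weights $\psi$ and $\theta$,
\begin{equation}\label{sparse error}
\sum_{r/q\in\cF}\phi(q)|E(r/q)|\ll\frac{Y^2X}{\cL}.
\end{equation}

In part~(a) we have $Y^2\asymp X^{1/4}$. By Lemmas~\ref{character lemma} and~\ref{lattice lemma}(a), the left-hand side of~\eqref{sparse error} is
\[
\ll Y^2\sum_{d\le2Q}\frac{R(d)}{\sqrt d}+\sqrt Q\sum_{1<d\le2Q}R(d)+Y^2Q\sqrt X .
\]
The first term is $O(Y^2X/\cL^2)$ by Lemma~\ref{BV lemma}. By Lemma~\ref{HB lemma}, the second term is
\[
\ll X^{3/20-\ep/2}X^{11/10}\ll Y^2X^{1-\ep/2}.
\]
The third term is $O(Y^2X^{4/5})$. This proves~\eqref{sparse error} in part~(a).

In part~(b), GRH gives $R(d)\ll\phi(d)\sqrt X\cL^2$ for $d\le X$ (see~\cite[Chapter~20]{Dav}). Lemma~\ref{character lemma} then shows that
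\[
\phi(q)|E(r/q)|\ll Q^{3/2}\sqrt X\cL^2\ll X/\cL
\]
for every $r/q\in\cF$, and again~\eqref{sparse error} follows.

Since $\phi(q)\gg Q/\log\cL$ for $Q<q\le2Q$, the estimate~\eqref{sparse error} implies that
\[
\cE\ll\frac{H^2(\log\cL)^2}{Q^2}\cdot\frac{Y^2X}{\cL}\ll\frac{b^2X(\log\cL)^2}{\cL}.
\]
Together with~\eqref{sparse main}, this shows that the last two terms in Proposition~\ref{correlation prop} are $o(\sqrt{\cM})$ as $b\to\infty$. Therefore $V_\psi(X,H,\alpha)$ and $V_\theta(X,H,\alpha)$ are both $\gg b^2$. By Lemma~\ref{max lemma},
\[
\max_{X\le x\le3X}|S_f(x,\alpha)|\gg\frac b{\cL}\qquad\text{for }f\in\{\psi,\theta,\pi\}.
\]
Because $\alpha$ is irrational, we may take $b$, and hence $X$, arbitrarily large. In part~(a) we have $b/\cL\gg X^{7/40-2\ep}$ with $\ep$ arbitrarily small, while in part~(b) we have $b/\cL\asymp X^{1/4}\cL^{-5/2}$. This completes the proof.
\end{proof}

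\end{document}
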